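# The Avalanche Criterion in the Weakly Interacting Random-Field XXZ Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact diagonalization suggests that arbitrarily weak interactions destabilize the Anderson insulator below a disorder strength $h^*$ between 2 and 3. The avalanche explanation of this effect assumes that the localization length of free fermions is not shortened in the interacting chain at infinite temperature. Here we prove a precise form of this assumption, taking the thermodynamic limit at fixed interaction $\Delta$. We identify a threshold $h_{\rm av}$ with $2.3<h_{\rm av}\le e$. For every $h<h_{\rm av}$ and all small $\Delta$, no complete set of local integrals of motion has a localization length below the critical value of avalanche theory. For $h\ge2$, we also show that the decay rate of the end-to-end propagator on ballistic time scales tends to the smallest Anderson Lyapunov exponent as $\Delta\to0$. The proofs assume nothing about many-body resonances or level statistics. They establish the criterion for avalanches, not ergodicity itself.

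***Introduction.*** Whether the Anderson insulator survives weak interactions is the founding question of many-body localization (MBL) [1]. Colbois, Alet and Laflorencie [2] studied it in the random-field XXZ chain with up to 21 spins. They found that the critical interaction extrapolates to zero below a disorder strength $2\le h^*\le3$. Later numerical work has examined the rare resonances involved [3,4].

The explanation offered in Ref. [2] is avalanche theory [5,6]. Suppose that an ergodic inclusion flips a local integral of motion (l-bit) at distance $r$ at a rate $e^{-2r/\zeta}$. An inclusion growing in both directions is then predicted to run away if $\zeta>1/\ln2$ [5,7]. To apply this at small $\Delta$, one replaces $\zeta$ by an Anderson length, as Crowley and Chandran did for a free chain attached to a seed [8]. One then appeals to the tendency of interactions to increase this length, known from two-particle studies [9].

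This step is uncontrolled. At infinite temperature the interaction is an extensive perturbation, and $\zeta$ describes exponentially small amplitudes that it could cancel. Rigorous work has mainly bounded such amplitudes from above, either at strong disorder [10–12] or at low energy [13]. Operator-growth arguments have also been raised against MBL [14]. We know of no earlier lower bound on the infinite-temperature $\zeta$ that recovers the Anderson length, or that locates a threshold for $\zeta>1/\ln 2$.

***Main results.*** We study the open chain

$$
H=\sum_{j=1}^{L-1}\left(S^x_jS^x_{j+1}+S^y_jS^y_{j+1}+\Delta S^z_jS^z_{j+1}\right)+\sum_{j=1}^Lh_jS^z_j ,\tag{1}
$$

with $h_1,h_2,\dots$ independent and uniform in $[-h,h]$, $h>0$. At $\Delta=0$ it describes Jordan–Wigner fermions $c_x$ with one-particle Hamiltonian $K$, where $K_{xx}=h_x$ and $K_{x,x\pm1}=1/2$. The Lyapunov exponent of $K$ is given by the Thouless formula [15],

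$$
\gamma(z)=\ln2+\int\ln|z-E|\,dN(E),\qquad \gamma_{\min}=\min_{E\in\mathbb R}\gamma(E),\tag{2}
$$

where $N$ is the integrated density of states.

For any joint eigenbasis $|\alpha\rangle$ of $H$ and $S^z_{\rm tot}$, define

$$
Z_L=2^{-L}\sum_{\alpha,\alpha'}\left|\langle\alpha'|S_1^+|\alpha\rangle\langle\alpha'|S_L^+|\alpha\rangle\right|,\qquad
\kappa=\limsup_{L\to\infty}\frac{-\ln Z_L}{L}.\tag{3}
$$

At $\Delta=0$, $Z_L$ is the usual correlator $\frac12\sum_n|\phi_n(1)\phi_n(L)|$ of the orbitals. We also use the propagator

$$
\mathcal G_L(t)=2^{1-L}\,{\rm Tr}\big[c_L\,e^{-iHt}c_1^\dagger e^{iHt}\big].
$$

**Theorem.** The following hold almost surely, with $\Delta_0>0$ independent of $L$ and of the sample.

(i) For $h\ge2$ and $\varepsilon>0$, there is $\Delta_0$ such that $\kappa\le\gamma_{\min}+\varepsilon$ for all $|\Delta|\le\Delta_0$.

(ii) The threshold $h_{\rm av}=\inf\{h:\gamma_{\min}\ge\ln2\}$ satisfies $2.3<h_{\rm av}\le e$. For every $h<h_{\rm av}$, there is $\Delta_0$ such that $\kappa<\ln2$ for all $|\Delta|\le\Delta_0$.

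(iii) For $h\ge2$, $\varepsilon>0$ and every sufficiently large $T$, there is $\Delta_0$ such that, for $|\Delta|\le\Delta_0$ and all large $L$,

$$
e^{-(\gamma_{\min}+\varepsilon)L}\le\max_{0\le t\le TL}|\mathcal G_L(t)|\le e^{-(\gamma_{\min}-\varepsilon)L}.
$$

(iv) For every fixed $\Delta$, including the Heisenberg point, $\kappa\le\gamma_{\min}+O(h^{-1/2})$ as $h\to\infty$.

The trace over all states is essential. A single magnon on the polarized state is a free particle at any $\Delta$, but that state has weight $2^{-L}$. It gives at best $\kappa\le\ln2+\gamma_{\min}$, which never reaches the avalanche threshold.

***Avalanche criterion at weak interactions.*** Call $\tau_1,\dots,\tau_L$ a complete set of l-bits if they are diagonal in the basis $|\alpha\rangle$, have eigenvalues $\pm1$, and jointly distinguish all eigenstates. Weak white noise coupled to $S_x^\pm$ flips $\tau_n$ at an infinite-temperature rate proportional to

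$$
\Gamma_n(x)=2^{-L}\sum_{\tau_n(\alpha)\ne\tau_n(\alpha')}|\langle\alpha'|S_x^+|\alpha\rangle|^2 .
$$

We say that the l-bits have localization length $\zeta$ if there are positions $x_n\in[1,L]$ such that

$$
\Gamma_n(x)\le e^{o(L)}\,e^{-2|x-x_n|/\zeta}\quad\text{for all }n\text{ and }x=1,L.\tag{4}
$$

The subexponential prefactor leaves room for rare regions.

**Corollary.** If Eq. (4) holds along any sequence $L\to\infty$, then $1/\zeta\le\kappa$. In particular, for $h<h_{\rm av}$ and $|\Delta|\le\Delta_0$, either there are no exponentially localized l-bits, or their length satisfies $\zeta>1/\ln2$.

*Proof.* Each nonzero term of Eq. (3) has $\alpha\neq\alpha'$, so it flips at least one l-bit. The Cauchy–Schwarz inequality gives

$$
Z_L\le\sum_n\sqrt{\Gamma_n(1)\Gamma_n(L)}\le e^{o(L)}e^{-(L-1)/\zeta}.\qquad\square
$$

***Decay rate from the Green's function.*** For ${\rm Im}\,z>0$, let

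$$
G_L(z)=-i\int_0^\infty e^{izt}\mathcal G_L(t)\,dt .
$$

We have $c_1^\dagger=S_1^+$, while $c_L^\dagger$ and $S_L^+$ differ only by the conserved parity. Expanding in eigenstates therefore gives

$$
|\mathcal G_L(t)|\le2Z_L,\qquad |G_L(z)|\le 2Z_L/{\rm Im}\,z .\tag{5}
$$

It thus suffices to bound $G_L$ from below at one complex frequency, where there are no small denominators.

At $\Delta=0$ the Green's function is $G_L^0(z)=2^{1-L}/\det(z-K)$. It has no zeros, and almost surely $L^{-1}\ln|G^0_L|\to-\gamma$ uniformly on compact subsets of the upper half-plane. Set $m(y)=\min_E\gamma(E+iy)$ and define the open set

$$
\Omega=\{z:\ {\rm Im}\,z>0,\ \gamma(z)<2\,m({\rm Im}\,z/2)\}.
$$

The meaning of $\Omega$ is as follows. The self-energy propagates strings of at least three Majorana operators, and both ends of such a string must cross the sample. Sharing the damping between the two ends gives the decay rate $2m({\rm Im}\,z/2)$. In $\Omega$, the self-energy therefore decays faster than a single fermion.

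The Supplemental Material proves the following three statements.

**Proposition A.** For compact $\mathcal K\subset\Omega$ and $\varepsilon>0$, there is $\Delta_0>0$ with the following property. Almost surely, for all large $L$, all $|\Delta|\le\Delta_0$ and all $z\in\mathcal K$,

$$
|G_L(z)|\le e^{-(\gamma(z)-\varepsilon)L}.
$$

**Proposition B.** Let $Y={\rm Im}\,z>0$ satisfy $Y^2\ge32(2+|\Delta|)^2(|z|+h)$. Then, for every sample and every $L\geq2$,

$$
|G_L(z)|\ge e^{-5\Delta^2L/Y}|G^0_L(z)|.
$$

**Proposition C.** For all $y>0$:

(a) $\gamma_{\min}\ge\ln(2h/e)$ and $\gamma(iy)\le{\rm arsinh}(y+h/e)$.

(b) $\gamma(0)<\ln2$ for all $h$ up to a value strictly larger than $2.3$.

(c) $\gamma(iy)<\max\{2m(y/2),\ln2\}$.

(d) If $h\ge2$ and $\gamma(E_0)=\gamma_{\min}$, then $E_0+iy\in\Omega$.

Proposition B applies only far from the real axis. We bring its lower bound down using subharmonicity, a familiar device for Lyapunov exponents [16].

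**Lemma 1.** Suppose that $y_0>0$ and $\{E_0+iy:y\ge y_0\}\subset\Omega$. For each $\varepsilon>0$ there is $\Delta_0>0$ such that, almost surely, for all large $L$ and $|\Delta|\le\Delta_0$,

$$
\max_E|G_L(E+iy_0)|\ge e^{-(\gamma(E_0+iy_0)+\varepsilon)L}.
$$

*Proof.* Choose $Y>y_0$ so that Proposition B applies at $z_1=E_0+iY$ for all $|\Delta|\le1$. Consider the rectangle $|{\rm Re}\,z-E_0|\le\delta$, $y_0\le{\rm Im}\,z\le Y+1$. For small $\delta$ it lies in $\Omega$, and $\gamma\le\gamma(E_0+iy_0)+\varepsilon/2$ on its bottom side. Let $\nu>0$ be the harmonic measure of that side seen from $z_1$.

The function $v=L^{-1}\ln|G_L/G_L^0|$ is subharmonic. For small $\Delta$ and large $L$, Proposition A gives $v\le\nu\varepsilon/8$ on the rectangle, and Proposition B gives $v(z_1)\ge-\nu\varepsilon/8$. Since $v(z_1)$ is at most the harmonic average of the boundary values,

$$
-\nu\varepsilon/8\le\nu\max_{\rm bottom}v+\nu\varepsilon/8 .
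$$

Hence $v\ge-\varepsilon/4$ somewhere on the bottom side. The convergence of $L^{-1}\ln|G_L^0|$ completes the proof. $\square$

***Proof of the theorem.*** For (i), apply Lemma 1 to the half-line of Proposition C(d) with $y_0$ small, and use Eq. (5).

For (ii), the bounds on $h_{\rm av}$ follow from C(a) and C(b), and the range $2\le h<h_{\rm av}$ follows from (i). Now let $h<2$. The function $\gamma(iy)$ increases strictly from $\gamma(0)<\ln2$ to infinity, so it equals $\ln2$ at some $y_1>0$. By C(c), $iy\in\Omega$ for all $y\ge y_1$. Since $\Omega$ is open, this remains true down to some $y_0<y_1$, where $\gamma(iy_0)<\ln2$. Lemma 1 and Eq. (5) give $\kappa<\ln2$.

For the lower bound in (iii), Lemma 1 and C(d) provide $y_0>0$ such that $\max_E|G_L(E+iy_0)|\ge e^{-(\gamma_{\min}+\varepsilon/2)L}$. As $|\mathcal G_L|\le1$, times $t>TL$ contribute at most $e^{-y_0TL}/y_0$ to $G_L$. This is negligible once $y_0T>\gamma_{\min}+\varepsilon$. The upper bound is proved in Sec. S2 D.

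For (iv), take $z=iY$ with equality in the condition of Proposition B, so that $Y$ is of order $\sqrt h$. By Eq. (5) and C(a),

$$
\kappa\le{\rm arsinh}(Y+h/e)+5\Delta^2/Y=\ln(2h/e)+O(h^{-1/2})\le\gamma_{\min}+O(h^{-1/2}).\qquad\square
$$

***Summary and discussion.*** We have shown that the length entering avalanche theory exceeds its critical value for all $h<h_{\rm av}$, in an interval of interactions that does not shrink with system size. In the usual single-length form of that theory, this gives $h^*\ge h_{\rm av}>2.3$. The bound needs no finite-size extrapolation and lies inside the numerical window of Ref. [2].

The existence of ergodic seeds and their continued growth remain hypotheses of avalanche theory. If the l-bits have a spread of localization lengths, Eq. (4) measures the longest one, whereas the strictly free chain with a seed is governed by the mean [8]. Our statements concern open chains and the full infinite-temperature ensemble, and we have not estimated $\Delta_0$.

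For $h>e$, part (iii) shows that the propagator at small $\Delta$ stays below $2^{-L}$ for times linear in $L$. This does not prove MBL, nor that $h^*\le e$. It does show that any instability at such disorder is invisible to this propagator on ballistic time scales.

---

---

# Supplemental material

Section S1 constructs exponential weights adapted to the sample. Section S2 proves Propositions A and B and the upper bound in (iii). Section S3 proves Proposition C.

Exponential weights go back to Combes and Thomas [17], and their use on operator space is reviewed in Ref. [18]. Comparing a propagator with its faster-decaying irreducible part is the idea of Ornstein–Zernike theory [19].

Constants $C,c>0$ depend neither on $L$, nor on the sample, nor on $\Delta$. We repeatedly use the Schur test: a matrix or block matrix has norm at most the largest of its absolute row and column sums.

## S1. One-particle estimates

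### A. Continued fraction

Let $z$ lie in a compact subset of the upper half-plane and write $y={\rm Im}\,z$. Define $r_{L+1}=0$ and

$$
r_j=-\frac1{2(z-h_j)+r_{j+1}},\qquad\text{so that}\qquad {\rm Im}\,r_j=|r_j|^2(2y+{\rm Im}\,r_{j+1}).\tag{S1}
$$

The symmetric matrix $R(z)=(z-K)^{-1}$ satisfies $|R_{xx}|\le1/y$ and

$$
R_{x'x}=R_{xx}\prod_{j=x+1}^{x'}(-r_j)\qquad(x'>x).
$$

For $j\le L$, both $|r_j|$ and ${\rm Im}\,r_j$ lie between positive constants. Multiply the second identity in (S1) over $j$ and use ${\rm Im}\,r_j/(2y+{\rm Im}\,r_j)\le e^{-2c}$. This gives

$$
\prod_{j=x+1}^{x'}|r_j|\le Ce^{-c(x'-x)}.\tag{S2}
$$

The solutions for two chain lengths obey $r_j-r_j'=r_jr_j'(r_{j+1}-r'_{j+1})$. By (S2), $r_j$ converges as $L\to\infty$ to a limit $\bar r_j$, and $\sum_{j\le L}\big|\ln|r_j/\bar r_j|\big|\le C$.

The limit is analytic in $z$ and depends only on $h_j,h_{j+1},\dots$, so it forms a stationary ergodic sequence. Since $\prod_{j\le L}|r_j|=2^{-L}/|\det(z-K)|$, Eq. (2) gives

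$$
\mathbb E\ln|\bar r_j|=-\gamma(z).\tag{S3}
$$

### B. Weights that avoid rare regions

Call $f$ a *$\mu$-weight* if $0\le f(x+1)-f(x)\le\mu$ for all $x$.

**Lemma S1.** Let $\mathcal K_1,\mathcal K_2$ be compact subsets of the upper half-plane. Let $\mu,\delta>0$, with $n\mu<\min_{\mathcal K_n}\gamma$ for $n=1,2$. There is a sample-dependent $\mu$-weight $f$ such that

$$
\|e^{nf}R(z)e^{-nf}\|\le C\qquad(z\in\mathcal K_n,\ n=1,2),\tag{S4}
$$

and almost surely $f(L)-f(1)\ge(\mu-\delta)L$ for all large $L$.

*Proof.* Cut the half-line into blocks of $\ell$ sites. Call a block good if

$$
\prod_{j\in\rm block}|\bar r_j(z)|\le\tfrac12e^{-n\mu\ell}\qquad\text{for all }z\in\mathcal K_n,\ n=1,2 .
$$

The functions $\ln|\bar r_j|$ are harmonic and locally uniformly bounded, hence equicontinuous. Their ergodic averages therefore converge to (S3) uniformly on $\mathcal K_n$. So the probability that a block is good tends to one as $\ell\to\infty$.

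Fix $\ell$ so that this probability exceeds $1-\delta/\mu$ and, by (S2), the product over any block is at most $1/2$. Put $f(j)-f(j-1)=\mu$ if $j$ lies in a good block, and $0$ otherwise. Then

$$
|R_{xx'}|\,e^{n|f(x)-f(x')|}\le C\,2^{-|x-x'|/\ell},
$$

and the Schur test gives (S4). The ergodic theorem gives the growth of $f$. $\square$

For $\theta>0$, let $I_\theta=\{E+i\theta:|E|\le h+e^{2\mu}+1\}$. If $\mathcal K_n=I_\theta$, then also

$$
\|e^{nf}e^{-itK}e^{-nf}\|\le Ce^{\theta|t|}.\tag{S5}
$$

To see this, integrate $e^{-itz}R(z)$ around the rectangle whose horizontal sides are $I_\theta$ and its mirror image. On those sides use (S4) and complex conjugation. On the vertical sides use $\|e^{nf}Ke^{-nf}\|\le h+e^{2\mu}$.

Finally, the anti-Hermitian part of $e^{\pm\lambda x}Ke^{\mp\lambda x}$ has norm at most $\sinh\lambda$. For every sample and $\lambda>0$, it follows that

$$
\|e^{\pm\lambda x}e^{-itK}e^{\mp\lambda x}\|\le e^{|t|\sinh\lambda}.\tag{S6}
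$$

## S2. Operator dynamics

### A. Majorana strings and the self-energy

Each site carries two Majorana operators, $c_x+c_x^\dagger$ and $i(c_x^\dagger-c_x)$. Their ordered products, or *strings*, are orthonormal for $\langle X,X'\rangle=2^{-L}{\rm Tr}\,X^\dagger X'$. We regard strings as occupation states of a fermionic Fock space over $\mathbb C^{2L}$, with creation and annihilation operators $d^\dagger,d$. Left multiplication by a Majorana operator is $d^\dagger+d$ for the corresponding mode.

Write $\mathcal L=[H,\cdot\,]=\mathcal L_0+\mathcal V$, where $\mathcal V$ is the part proportional to $\Delta$. Both parts are self-adjoint.

The free evolution $\mathcal U_t=e^{-it\mathcal L_0}$ rotates the Majorana operators by an orthogonal matrix $O$, and acts on strings as the second quantization of $O$. After an on-site change of basis, $O=e^{-itK}\oplus e^{itK}$.

The Ising term on a bond is $\pm\Delta/4$ times the product of the four Majorana operators on that bond. It anticommutes with strings containing one or three of them and commutes with all others. Each bond therefore contributes to $\mathcal V$ eight normal-ordered monomials, of the form $\pm\frac\Delta2d^\dagger d^\dagger d^\dagger d$ or $\pm\frac\Delta2d^\dagger ddd$.

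Restrict to strings of odd degree. Let $P$ project on degree one and $Q$ on degree at least three. Then $P\mathcal VP=0$, and $\mathcal L_0$ commutes with $P$. Put $\mathcal L_Q=Q\mathcal LQ$. The Schur complement formula gives

$$
G_L(z)=\left[(z-K-\Sigma(z))^{-1}\right]_{L1},\qquad \Sigma(z)=P\mathcal VQ\,(z-\mathcal L_Q)^{-1}Q\mathcal VP .\tag{S7}
$$

Here $\Sigma$ is an $L\times L$ matrix in the basis $\sqrt2c_x^\dagger$, whose span it preserves by conservation of $S^z_{\rm tot}$.

Let $x_-$ and $x_+$ be the leftmost and rightmost sites of a string. For a $\mu$-weight $f$, define

$$
F=f(x_-)+f(x_+),\qquad \|X\|_f=\|e^FXe^{-F}\| .
$$

In degree one, $F=2f$.

The operator $\mathcal V$ sends a single Majorana operator to at most two strings. Each has amplitude of modulus $|\Delta|/2$ and has one end moved by one site. Different Majorana operators give different strings. Hence

$$
\|Q\mathcal VP\|_f,\ \|P\mathcal VQ\|_f\le|\Delta|e^\mu/\sqrt2 .\tag{S8}
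$$

### B. Both ends of a string must move

**Lemma S2.** Let $f$ be a $\mu$-weight, $t\ge0$ and $A=\|e^fe^{-itK}e^{-f}\|$. Then

$$
\|\mathcal U_tQ\|_f\le C(1+t)^2A^2,
$$

with $C$ depending only on $\mu$.

The point is that $A$ involves $f$, whereas the corresponding norm in degree one involves $2f$.

*Proof.* Put $k(x,x')=\|1_{\ge x'}O1_{\le x}\|$. Since $f$ is nondecreasing, $k(x,x')\le Ae^{f(x)-f(x')}$ for all $x,x'$.

Take unit vectors $\psi,\varphi$ in the range of $Q$ with definite ends $(a,b)$ and $(a',b')$ respectively. Each site has only two modes, so $a<b$ and $a'<b'$.

We can write $\psi$ as a sum of two terms $d^\dagger(u)\psi'$. Here $u$ is a mode at $a$, $\|\psi'\|\le1$, and $\psi'$ still has its right end at $b$. Likewise $\varphi$ is a sum of two terms $d^\dagger(u')\varphi'$, with $u'$ a mode at $b'$, $\|\varphi'\|\le1$, and $\varphi'$ supported in $[a',b']$. The anticommutation relations give

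$$
\langle d^\dagger(u')\varphi',\mathcal U_td^\dagger(u)\psi'\rangle
=\langle u',Ou\rangle\langle\varphi',\mathcal U_t\psi'\rangle-\langle d(Ou)\varphi',\mathcal U_t\,d(O^\dagger u')\psi'\rangle .
$$

An annihilation operator sees only modes in the support of the vector it acts on. The second term is therefore at most $k(a,a')k(b,b')$ in modulus.

In the first term, $|\langle u',Ou\rangle|\le k(a,b')$. Extracting from $\psi'$ a mode at $b$ in the same way gives $|\langle\varphi',\mathcal U_t\psi'\rangle|\le2k(b,a')$. Summing the four contributions,

$$
|\langle\varphi,e^F\mathcal U_te^{-F}\psi\rangle|\le12A^2 .\tag{S9}
$$

Now let $D=\max(|a-a'|,|b-b'|)$. One of the two vectors has an end at distance at least $D$ from the support of the other. Extract only a mode at that end and use (S6) with $\lambda=2\mu+1$. Since $F$ changes by at most $2\mu D$,

$$
|\langle\varphi,e^F\mathcal U_te^{-F}\psi\rangle|\le2e^{t\sinh\lambda-D}.\tag{S10}
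$$

Apply the Schur test to the blocks labelled by $(a,b)$ and $(a',b')$. Use (S9) for $D\le t\sinh\lambda$ and (S10) otherwise. Since $A\ge1$, the claim follows. $\square$

### C. Adding the interaction

**Lemma S3.** Let $f$ be a $\mu$-weight. For $0\le t\le t_1$,

$$
\|e^{-it\mathcal L_Q}Q\|_f\le e^{C|\Delta|}\|\mathcal U_tQ\|_f,\qquad \|e^{-it\mathcal L}\|_f\le e^{C|\Delta|}\|\mathcal U_t\|_f ,
$$

with $C$ depending only on $\mu$ and $t_1$.

*Proof.* Expand $\mathcal V(s)=\mathcal U_s^\dagger\mathcal V\mathcal U_s$ in site modes, for $0\le s\le t_1$. By (S6), the bond $(j,j+1)$ contributes normal-ordered monomials on sites $x_1,\dots,x_4$ with coefficients bounded by

$$
C|\Delta|\,e^{-(2\mu+1)\sigma},\qquad\sigma=\sum_{l=1}^4|x_l-j| .
$$

Let $J$ be the smallest interval containing these four sites. Its diameter is at most $\sigma$.

Each monomial sends a string to zero or, injectively, to a string up to sign. It contains both a creator and an annihilator. The initial and final strings therefore both meet $J$, and they agree outside $J$. An end can thus move only if it lies in $J$ both before and after, and $F$ changes by at most $2\mu\sigma$.

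Consequently, each row or column sum of $e^F\mathcal V(s)e^{-F}-\mathcal V(s)$ is at most $C|\Delta|\sum e^{-\sigma}$. The sum runs over those $j,x_1,\dots,x_4$ for which $J$ contains one of two given sites $x_\pm$. This forces $\sigma\ge|x_\pm-j|$ for that site, so the sum is bounded independently of $L$. Hence

$$
\|e^F\mathcal V(s)e^{-F}-\mathcal V(s)\|\le C|\Delta| .
$$

The same holds for $Q\mathcal V(s)Q$, because $Q$ commutes with $F$. Both unweighted generators are self-adjoint. Grönwall's inequality then bounds the weighted interaction-picture evolutions by $e^{C|\Delta|}$. $\square$

### D. Upper bounds

*Proof of Proposition A.* By compactness it suffices to treat a small closed disc $\mathcal K_2$ around a point $z_0\in\Omega$. We make three choices:

1. Choose $\theta>0$ and $\theta'$ with $2\theta<\theta'<{\rm Im}\,z_0$ and $\gamma(z_0)<2m(\theta)$.
2. Choose $\mu>0$ with $2\mu<\gamma(z_0)<2\mu+\varepsilon/2$.
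3. Shrink the disc so that ${\rm Im}\,z>\theta'$ and $2\mu<\gamma(z)<2\mu+\varepsilon/2$ on it.

Since $\mu<m(\theta)$, Lemma S1 applies with $\mathcal K_1=I_\theta$ and $\delta=\varepsilon/8$. By (S5) and Lemma S2,

$$
\|\mathcal U_tQ\|_f\le C(1+t)^2e^{2\theta t}.
$$

Fix $t_1$ so that the right side at $t=t_1$ is at most $\frac12e^{\theta't_1}$. Then take $\Delta$ so small that the factor in Lemma S3 is at most 2. Iterating in steps of $t_1$ gives

$$
\|e^{-it\mathcal L_Q}Q\|_f\le Ce^{\theta't}\qquad(t\ge0).
$$

A Laplace transform and (S8) yield $\|e^{2f}\Sigma(z)e^{-2f}\|\le C\Delta^2$ on $\mathcal K_2$. By (S4), the series $R+R\Sigma R+\cdots$ converges in this weighted norm for small $\Delta$. Its $(L,1)$ entry gives

$$
|G_L(z)|\le Ce^{-2(f(L)-f(1))}\le Ce^{-(\gamma(z)-3\varepsilon/4)L}.\qquad\square
$$

*Proof of the upper bound in (iii).* Choose $\mu>0$ with $\gamma_{\min}-\varepsilon/4<2\mu<\gamma_{\min}$, and set $\theta=\varepsilon/(12T)$. Since $m(\theta)\ge\gamma_{\min}$, Lemma S1 applies with $\mathcal K_1=\mathcal K_2=I_\theta$ and $\delta=\varepsilon/8$.

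Equation (S5) with $n=2$ controls $\mathcal U_tP$, and Lemma S2 controls $\mathcal U_tQ$. Together they give $\|\mathcal U_t\|_f\le C(1+t)^2e^{2\theta t}$. The same iteration as above gives $\|e^{-it\mathcal L}\|_f\le Ce^{3\theta t}$ for small $\Delta$. For $t\le TL$,

$$
|\mathcal G_L(t)|\le Ce^{3\theta TL-2(\mu-\delta)L}\le Ce^{-(\gamma_{\min}-3\varepsilon/4)L}.\qquad\square
$$

### E. Lower bound far from the real axis

*Proof of Proposition B.* Take $f(x)=x\ln w$ with $w^2=8(|z|+h)$. The hypothesis reads $Y\ge2(2+|\Delta|)w$. Since $|z|\ge Y$, it also implies $Y\ge32(2+|\Delta|)^2$.

*The self-energy.* The three exchange terms on a bond each send a string to a multiple of one string, with amplitudes at most $1/2$, $1/2$ and $|\Delta|/2$. The fields do not move the ends.

Within the range of $Q$, an exchange term moves at most one end, by one site. Indeed, moving both would require the string to lie inside the bond, and a string of degree three there occupies both sites.

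Let $B$ be the part of $\mathcal L_Q$ that raises $x_-+x_+$ by one. Only two bonds contribute to any row or column of $B$, so $\|B\|\le2+|\Delta|$. The anti-Hermitian part of $e^F\mathcal L_Qe^{-F}$ is $\frac12(w-w^{-1})(B-B^\dagger)$, whose norm is at most $Y/2$. Hence $\|(z-\mathcal L_Q)^{-1}Q\|_f\le2/Y$. Using (S8) with and without the weight,

$$
\|w^{2x}\Sigma w^{-2x}\|\le\Delta^2w^2/Y,\qquad\|\Sigma\|\le\Delta^2/(2Y).
$$

*The corner element.* Put $M=z-K-\Sigma$. By Cramer's rule, $|G_L|=|\det M'|/|\det M|$, where $M'_{jk}=M_{j+1,k}$ for $1\le j,k<L$. Conjugating $M'$ by the weight gives

$$
-2\,w^{2(j-k)}M'_{jk}=(1+X+X')_{jk}.
$$

The matrix $X$ comes from $z-K$. It is strictly upper triangular, with

$$
\|X\|\le2(|z|+h)w^{-2}+w^{-4}\le\tfrac12 .
$$

The matrix $X'$ is $2w^{-2}$ times a submatrix of $w^{2x}\Sigma w^{-2x}$, so $\|X'\|\le2\Delta^2/Y$.

Since $\det(1+X)=1$ and $\|(1+X)^{-1}\|\le2$, bounding singular values gives

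$$
|\det M'|\ge2^{1-L}\left(1-\frac{4\Delta^2}Y\right)^L,\qquad
|\det M|\le|\det(z-K)|\left(1+\frac{\Delta^2}{2Y^2}\right)^L .
$$

As $4\Delta^2/Y\le1/8$ and $Y\ge128$, the ratio is at least $e^{-5\Delta^2L/Y}|G_L^0|$. $\square$

## S3. Lyapunov exponent of the box distribution

### A. Preliminary bounds

Put $W=2h$, $\Lambda(\omega)=\mathbb E\ln|\omega-2h_1|$ and $\rho(\beta)=e^{\Lambda(i\beta)}$. Explicitly,

$$
\ln\rho(\beta)=\tfrac12\ln(W^2+\beta^2)-1+\frac\beta W\arctan\frac W\beta,\qquad\rho(0)=\frac{2h}e .\tag{S11}
$$

The derivative of $\ln\rho$ is $W^{-1}\arctan(W/\beta)$, so $\ln\rho$ is increasing and concave. Moreover $\beta^2<\rho(\beta)^2<W^2+\beta^2$, and $\Lambda(s+i\beta)$ is smallest at $s=0$.

The Wegner estimate [20] states that $dN/dE\le1/(2h)$. In particular, $\gamma$ is continuous up to the real axis. The integral of a monotone function of $|E'-E|$ against $dN(E')$ is extremized by the uniform measure on $[E-h,E+h]$. Equation (2) therefore gives, for $y\geq0$,

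$$
\gamma(E+iy)\ge\ln\rho(2y),\qquad\gamma(E+iy)-\gamma(E)\le\ln\frac{\rho(2y)}{\rho(0)} .\tag{S12}
$$

**Lemma S4.** Let $y,p>0$ and $0<\beta\le2y+p$. If $2y+\rho(\beta)-\beta\le p^{-1}-p$, then $\gamma(iy)\le-\ln p$.

*Proof.* Write $\rho=\rho(\beta)$ and $V=W^2+\beta^2$. The even function

$$
g(s)=\Lambda(s+i\beta)-\tfrac12\ln(s^2+\rho^2)
$$

vanishes, together with its derivative, at $0$ and at infinity. Its second derivative is

$$
g''(s)=\frac{V-s^2}{(V-s^2)^2+4s^2\beta^2}-\frac{\rho^2-s^2}{(\rho^2+s^2)^2},
$$

so $g''(0)<0$. Over a common denominator the $s^6$ terms cancel, so $g''$ has at most two positive zeros. By Rolle's theorem, a positive zero of $g$ would force three. Hence $g\le0$, and the maximum principle gives

$$
\Lambda(\omega)\le\ln|\omega+i(\rho-\beta)|\qquad({\rm Im}\,\omega\ge\beta).\tag{S13}
$$

By (S1) at $z=iy$,

$$
|1-ip\bar r_1|=|\bar r_1|\,|\bar r_2+i(2y+p)-2h_1| .
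$$

Take logarithms and expectations. Using (S3), stationarity, and the independence of $h_1$ and $\bar r_2$, we find

$$
\gamma(iy)=-\ln p+\mathbb E\left[\Lambda\big(\bar r_2+i(2y+p)\big)-\ln|\bar r_2+i/p|\right].
$$

The bracket is nonpositive by (S13), the hypothesis and ${\rm Im}\,\bar r_2>0$. $\square$

**Lemma S5.** If $y>0$ and $0<q\le e^{-m(y/2)}$, then $\rho\big(y/(1-q^2)\big)\le1/q$.

*Proof.* Take $z=E+iy/2$ with $\gamma(z)=m(y/2)=:m$. Equations (S1) and (S3) give

$$
2m=\mathbb E\ln(1+y/{\rm Im}\,\bar r_2),\qquad m=\mathbb E\,\Lambda(2z+\bar r_2)\ge\mathbb E\ln\rho(y+{\rm Im}\,\bar r_2).
$$

The first of these is Kotani's identity [21].

The functions $\ln(1+ye^{-u})$ and $\ln\rho(y+e^u)$ are convex in $u$, being averages of logarithms of sums of exponentials. Set $s=\exp\mathbb E\ln{\rm Im}\,\bar r_2$. Jensen's inequality gives $e^{2m}\ge1+y/s$ and $e^m\ge\rho(y+s)$. Hence

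$$
\rho\big(y/(1-e^{-2m})\big)\le e^m ,
$$

and the claim follows because $\rho$ is increasing. $\square$

### B. Proof of Proposition C

(a) The first bound is (S12) at $y=0$. For the second, choose $p$ to give equality in Lemma S4 and let $\beta\to0$.

(b) At $h=2.3$, Eq. (S11) reads

$$
\ln\rho(\tfrac12)=\tfrac12\ln21.41-1+\frac{\arctan9.2}{9.2}<1.532-1+0.159=0.691<\ln2 .
$$

Since $\rho(1/2)$ is continuous and increasing in $h$, we have $\rho(1/2)<2$ for all $h$ up to a value larger than $2.3$. For such $h$, pick $p>1/2$ with $\rho(p)<1/p$. Lemma S4 with $\beta=p$ and $y\to0$ gives $\gamma(0)\le-\ln p<\ln2$.

(c) Define $q$ by $-2\ln q=\max\{2m(y/2),\ln2\}$, and put $\beta=y/(1-q^2)$. Then $q^2\le1/2$, so $\beta\le2y$. Lemma S5 gives $\beta<\rho(\beta)\le1/q$. Therefore

$$
2y+\rho(\beta)-\beta\le(1-2q^2)\beta+\frac1q\le\frac{2(1-q^2)}q<\frac1{q^2}-q^2,
$$

where the last step uses $2q<1+q^2$. Lemma S4 thus applies with some $p>q^2$, and $\gamma(iy)<-2\ln q$.

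(d) By (S12) and the concavity of $\ln\rho$,

$$
\gamma(E_0+iy)\le\gamma_{\min}+2\ln\rho(y)-2\ln\rho(0)\le2m(y/2)+\gamma_{\min}-2\ln\rho(0).
$$

Put $s=\rho(0)=2h/e$. By (a), $\gamma_{\min}\le{\rm arsinh}(s/2)$. This is smaller than $2\ln s$ exactly when $s^2-s-s^{-2}>0$. The left side of that inequality increases for $s\ge1$ and is positive at $s=\sqrt2$. For $h\ge2$ we have $s\ge4/e>\sqrt2$, so $\gamma(E_0+iy)<2m(y/2)$. $\square$
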